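\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\Ker{Ker}
\newcommand\eps{\varepsilon}
\newcommand\e{\mathrm e}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\interval}[2]{\,{]}{#1}, {#2}{[}\,}
\newcommand{\form}[2]{\langle #1, #2 \rangle}

\title{A short proof of the existence theorem\\ for root graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronetsky showed that root graded groups of types \(\mathsf B_\ell\), \(\ell \geq 3\), and \(\mathsf F_4\) are coordinatised by certain two-sorted algebras, and that every such algebra occurs. We give a simpler proof of the second statement, the existence theorem, in full generality. The parameter of a root element is recovered by a homomorphism defined on a congruence subgroup over the dual numbers. This homomorphism is glued from pieces of rank two.
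\end{abstract}

\section{Introduction}

The root subgroups of a Chevalley group satisfy commutator relations and are permuted by Weyl elements. An abstract group with such a family of subgroups is called root graded. In rank at least \(3\) its commutator relations are governed by an algebraic structure. For simply laced root systems this is an associative or a commutative ring \cite{shi}. The doubly laced systems were treated by Wiedemann \cite{wiedemann} and, without the crystallographic condition, by Voronetsky \cite{revisited}. We call Voronetsky's structures \(\mathsf B_\ell\)-rings and \(\mathsf F_4\)-rings. They are built from alternative rings.

The existence problem asks whether every such structure comes from a group, i.e.\ whether the Steinberg group defined by its commutator relations does not collapse. In the non-associative case matrices are not available. Zhang \cite{zhang} solved the problem for alternative rings with a nuclear involution in type \(\mathsf C_3\). De Medts and Wiedemann \cite{demedts} solved it for crystallographic \(\mathsf F_4\)-gradings, using an explicit Lie algebra and computer calculations. The only proof we know that covers all cases is in \cite[\S 9]{revisited}. It shows that the Steinberg group of any \(\mathsf B_\ell\)- or \(\mathsf F_4\)-ring is root graded, with the prescribed root subgroups, and that its opposite unipotent subgroups meet trivially. This is the theorem we reprove (theorem \ref{exist}). We do not revisit the coordinatisation theorems.

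Voronetsky builds a group of infinitesimal elements on which the Steinberg group acts. This requires explicit Gauss decompositions in rank one, a proof that their diagonal parts preserve all operations, and a confluent rewriting system. We keep his idea of adjoining infinitesimals, but we do not build that group. We construct only \emph{one matrix coefficient} on the abstract congruence subgroup. A formal argument shows that it suffices to do this in rank two. A subgroup of rank two acts on unipotent groups of rank three, and the coefficient can be read off from this action. No commutator of opposite root elements is ever computed, and neither diagonal subgroups nor rewriting systems appear.

The reduction to rank two is a soft relative of Sinchuk's amalgamation theorem \cite{sinchuk} and of Voronetsky's explicit presentations of relative Steinberg groups over associative rings \cite{rel-lin, rel-unit}. Lemma \ref{generate} is a version of the classical generation theorem of Stein, Tits, and Vaserstein for relative elementary groups. None of these results is used. From \cite{revisited} we take the definitions, including the structure terms of type \(\mathsf F_4\), which are needed to state the theorem.

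Definitions are collected in \S 2, and the reduction to rank two is proved in \S 3. The identities between ring operations are verified in \S 4 (unipotent groups) and \S 5 (dual numbers). In \S 6 we construct the coefficient and finish the proof.

\section{Root graded groups and Steinberg groups}

We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\). Let \(\Phi\) be \(\mathsf B_\ell\) with \(\ell \geq 3\) or \(\mathsf F_4\). A \emph{cone} is a convex subset of \(\mathbb R \Phi\) stable under positive scalars. For independent roots put \(\interval \alpha \beta = \Phi \cap (\mathbb R_{>0} \alpha + \mathbb R_{>0} \beta)\). The set of all roots in a cone without opposite non-zero vectors is called \emph{special closed}; it lies in a positive system. A root of such a set is \emph{extreme} if it spans an extreme ray of the conical hull. A non-empty special closed set has an extreme root, and it remains special closed when an extreme root is removed.

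Given subgroups \(G_\alpha\) of a group \(G\), put \(G_\Sigma = \langle G_\alpha \mid \alpha \in \Sigma \rangle\). They form a \emph{\(\Phi\)-grading} if
\begin{itemize}
\item \([G_\alpha, G_\beta] \leq G_{\interval \alpha \beta}\) for independent \(\alpha\), \(\beta\);
\item \(G_\alpha \cap G_{\Sigma \setminus \{\alpha\}} = 1\) whenever \(\alpha\) is extreme in a special closed set \(\Sigma\);
\item for each \(\alpha\) the set \(G_\alpha G_{-\alpha} G_\alpha\) contains a \emph{Weyl element}, i.e.\ an element permuting the \(G_\beta\) as the reflection in \(\alpha\) permutes the roots.
\end{itemize}
A Weyl element \(h = g_1 g_2 g_3\) for \(\alpha\) also serves for \(-\alpha\), since \(h = g_2 g_3 (h^{-1} g_1 h)\).

Let \([x, y, z] = (xy)z - x(yz)\). An element of a ring is \emph{nuclear} if all associators involving it vanish, and \emph{central} if in addition it commutes with everything. In an alternative ring the associator is alternating and \([z, x, y]\, z = [z, zx, y]\), see \cite[\S 2.3]{zhevlakov}.

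A \emph{\(\mathsf B_\ell\)-ring} consists of an alternative unital ring \(R\), associative if \(\ell \geq 4\), an anti-automorphism \(*\) of \(R\), a nuclear unit \(\lambda\), a group \(\Delta\), an element \(\iota \in \Delta\), and maps
\[
\phi \colon R \to \Delta, \quad
\rho \colon \Delta \to R, \quad
\form{-}{-} \colon \Delta \times \Delta \to R, \quad
{\cdot} \colon \Delta \times R \to \Delta.
\]
We write \(\Delta\) additively, although it need not be abelian, and put \(\bar x = x^* \lambda\). The values of \(\rho\) and \(\form{-}{-}\) are nuclear, and
\begin{itemize}
\item[(A1)] \(\lambda^* = \lambda^{-1}\), \(x^{**} = \lambda x \lambda^{-1}\), \([x^*, y, z] = [x \lambda, y, z] = -[x, y, z]\);
\item[(A2)] \(\phi\) is additive, \(\phi(x + \bar x) = \phi([x, y, z]) = 0\);
\item[(A3)] \(\form{-}{-}\) is biadditive, \(\form vu = \overline{\form uv}\), \(\form u{\phi(x)} = 0\),\\ \(u + v = v + u - \phi(\form uv)\);
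\item[(A4)] \(\rho(u + v) = \rho(u) - \form uv + \rho(v)\), \(\rho(u) + \form uu + \overline{\rho(u)} = 0\),\\ \(\rho(\phi(x)) = x - \bar x\), \(\rho(\iota) = 1\);
\item[(A5)] \((u + v) \cdot x = u \cdot x + v \cdot x\), \(u \cdot (x + y) = u \cdot x + \phi(y^* \rho(u) x) + u \cdot y\),\\ \((u \cdot x) \cdot y = u \cdot xy\), \(\phi(x) \cdot y = \phi(y^* x y)\), \(u \cdot 1 = u\);
\item[(A6)] \(\form u{v \cdot x} = \form uv x\), \(\rho(u \cdot x)\, y = x^* \rho(u)\, (xy)\).
\end{itemize}
Every \((\mathsf B_\ell, \mathsf B_\ell)\)-ring of \cite[\S 7]{revisited} satisfies these axioms by definition. Note that \(\phi(R)\) is central in \(\Delta\), that \(\form{u \cdot x}v = x^* \form uv\), and that
\begin{equation} \label{alt}
\begin{gathered}
\phi(x^* y z) = -\phi(z^* \bar y x), \qquad
[y^*, \bar x, z] = [x, y, z], \\
\phi((z^* x)(y z)) = \phi(z^* (xy) z).
\end{gathered}
\end{equation}
The first two identities come from (A2) and (A1). The sides of the third differ by \(\phi([z^*, x, y]\, z) = -\phi([z, zx, y]) = 0\).

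Indices run over \(\pm 1, \ldots, \pm \ell\). Put \(\e_{-i} = -\e_i\), and let \(\lambda_i = 1\) for \(i > 0\) and \(\lambda_i = \lambda\) for \(i < 0\). The \emph{Steinberg group} of \((R, \Delta)\) has generators \(s_{ij}(x)\) of root \(\e_i + \e_j\), where \(i \neq \pm j\) and \(x \in R\), and \(t_i(u)\) of root \(\e_i\), where \(u \in \Delta\). With the abbreviation \(t_{ij}(x) = s_{-i, j}(\lambda_{-i} x)\) the relations are
\begin{itemize}
\item[(S1)] \(s_{ij}\) and \(t_i\) are homomorphisms, \(s_{ij}(x) = s_{ji}(-\bar x)\);
\item[(S2)] \([s_{ij}(x), t_{jk}(y)] = s_{ik}(xy)\) for \(k \neq \pm i\), \([s_{ij}(x), t_{ji}(y)] = t_i(\phi(xy))\);
\item[(S3)] \([t_i(u), t_j(v)] = s_{ij}(-\form uv)\) for \(i \neq \pm j\);
\item[(S4)] \([t_{ij}(-x), t_i(u)] = t_j(u \cdot x)\, s_{ij}(\rho(u) x)\);
\item[(S5)] \(s_{kl}(y)\) commutes with \(s_{ij}(x)\) if \(i, j \notin \{-k, -l\}\), and with \(t_i(u)\) if \(i \notin \{-k, -l\}\).
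\end{itemize}
In terms of \(t_{ij}\) and \(t_i\) this is the presentation of \cite[\S 7]{revisited}. When a pair of roots occurs in (S2) or (S3) in both orders, the two relations are equivalent by (S1).

An \emph{\(\mathsf F_4\)-ring} \cite[\S 8]{revisited} is a pair of alternative unital rings \(R\), \(S\) with involutions and with maps \(\phi\), \(\rho\) from each ring to the center of the other. For \(x\), \(y\), \(z\) in one ring and \(u\) in the other,
\begin{itemize}
\item[(A7)] \([x^*, y, z] = [x, y, z]^* = -[x, y, z]\), \(\phi\) is additive, \(\phi(xy) = \phi(yx)\),\\ \(\phi([x, y, z]) = 0\), \(\phi \phi(x) = 0\), \(\phi(x^*) = \phi(x)^* = \phi(x)\),\\ \(\rho(x^*) = \rho(x)^* = \rho(x)\), \(\rho(1) = 1\);
\item[(A8)] \(\rho(x + y) = \rho(x) + \phi(x^* y) + \rho(y)\), \(\rho(xy) = \rho(x) \rho(y)\);
\item[(A9)] \(u\, \phi(x) = \phi(\rho(u) x)\);
\item[(A10)] \(\rho \rho(x) = x^* x\), \(\rho \phi(x) + \phi \rho(x) = x + x^*\).
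\end{itemize}
In both rings we put \(\lambda = \rho(-1)\).

\begin{lemma} \label{f-to-b}
An \(\mathsf F_4\)-ring \((R, S)\) is a \(\mathsf B_3\)-ring with \(\Delta = S\), \(\iota = 1\), \(u \cdot x = \rho(x) u\), and \(\form uv = -\phi(u^* v)\). By symmetry, so is \((S, R)\).
\end{lemma}
\begin{proof}
By (A9), \(\phi(R)\) and \(\phi(S)\) are ideals. They are central and are killed by \(\phi\). Expanding \(\rho(u - u) = 0\) gives \(\rho(u) - \phi(u^* u) + \rho(u) \lambda = 0\). Hence \(\phi(1) = 1 + \lambda\) and \((1 + \lambda) [x, y, z] = [x \phi(1), y, z] = 0\). We have \(\lambda^2 = 1\) and \(\rho(\lambda) = 1\), and (A9) gives
\[
\phi(\lambda x) = -\phi(x), \quad \lambda \phi(u) = \phi(u), \quad \phi \rho(x) = x^* \phi(1).
\]
So \(\rho \phi(x) = x - \bar x\). Finally, \(\phi(x) \cdot y = \phi(\rho \rho(y^*)\, x) = \phi(y^* x y)\), \(\rho(u \cdot x) = \rho(u)\, x^* x\), and \([x^*, x, y] = 0\). Each of (A1)--(A6) is now immediate.
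\end{proof}

Let \(P_\alpha = R\) for long roots and \(P_\alpha = S\) for short roots. The Steinberg group of an \(\mathsf F_4\)-ring is given by homomorphisms \(t_\alpha\) from the groups \(P_\alpha\) and relations
\begin{equation} \label{comm}
[t_\alpha(x), t_\beta(y)] = \prod_{\gamma \in \interval \alpha \beta} t_\gamma\bigl(C_{\alpha \beta}^\gamma(x, y)\bigr)
\quad \text{for independent } \alpha, \beta.
\end{equation}
The terms \(C_{\alpha \beta}^\gamma\) are defined in \cite[theorem 6]{revisited} as follows. In an \(\mathsf F_4\)-graded group one parametrizes two subsystems, of types \(\mathsf B_3\) and \(\mathsf C_3\), as in (S1)--(S5). The parametrizations are spread over \(\Phi\) by Weyl elements, which act on the parameters through the group \(O\) of substitutions \(x \mapsto \pm x, \pm \lambda x, \pm x^*, \pm \lambda x^*\). We use only two features of the resulting terms.
\begin{itemize}
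\item[(T1)] Up to the action of \(O\) on arguments and values, and up to interchanging \(\alpha\) and \(\beta\), they are the following monomials: \(xy\) for the angle \(2\pi/3\); \(\phi(xy)\) for orthogonal roots of equal length; and \(C_{\alpha \beta}^{\alpha + \beta}(x, u) = \rho(x) u\), \(C_{\alpha \beta}^{\alpha + 2\beta}(x, u) = \rho(u) x\) for the angle \(3\pi/4\) with \(\alpha\) long.
\item[(T2)] On any subsystem of type \(\mathsf B_3\) or \(\mathsf C_3\), composing the \(t_\alpha\) with suitable elements of \(O\) turns \eqref{comm} into (S1)--(S5) for \((R, S)\) or \((S, R)\) respectively.
\end{itemize}
Property (T1) is part of the definition. Property (T2) holds by construction for the \(\mathsf F_4\)-ring \((\mathbb C \times \mathbb O, \mathbb O \times \mathbb C)\) of the group \(\mathsf E_8(\mathbb C)^2\), where \(\mathbb O\) is the complex octonion algebra. It amounts to a list of equalities between monomials. By the identities above, each monomial reduces to \(\pm \phi(xy)\), to \(\pm \phi(x^* y)\), or to a product of two factors with coefficient \(\pm 1\) or \(\pm \lambda\). Distinct reduced monomials are distinct functions on this particular ring. So (T2) holds for every \(\mathsf F_4\)-ring. This observation is taken from \cite[\S 9]{revisited}.

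Both properties are symmetric under exchanging \(R\) with \(S\) and long roots with short ones.

\section{Reduction to rank two}

A \emph{commutator system} \(P\) is a family of groups \(P_\alpha\), \(\alpha \in \Phi\), with maps \(C_{\alpha \beta}^\gamma\) that vanish when an argument vanishes (and a fixed order of the factors in \eqref{comm}). Both kinds of rings give commutator systems. For a cone or a special closed set \(\Omega\) let \(G(\Omega)\) be the group presented by the homomorphisms \(t_\alpha\) and the relations \eqref{comm} for the roots in \(\Omega\). So \(G = G(\mathbb R \Phi)\) is the Steinberg group. \emph{Lines} and \emph{planes} are always subspaces spanned by roots.

A quotient of \(G(\Omega)\) is \emph{non-degenerate} if the following holds for every special closed \(\Sigma \subseteq \Omega\) with an extreme root \(\alpha\): no element \(t_\alpha(x)\) with \(x \neq 0\) lies in the subgroup generated by the other root subgroups of \(\Sigma\). We call \(P\) \emph{locally non-degenerate} if \(G(\Sigma)\) is non-degenerate for all special closed \(\Sigma\) of rank at most \(3\).

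\begin{lemma} \label{local}
Let \(P\) be locally non-degenerate.
\begin{enumerate}
\item A special closed set \(\Sigma\) of rank at most \(3\) can be ordered so that every element of \(G(\Sigma)\) is uniquely a product \(\prod_{\alpha \in \Sigma} t_\alpha(x_\alpha)\).
\item If \(E\) is a line or a plane, \(\delta \notin E\) is a root, and \(H = E + \mathbb R_{>0} \delta\), then \(G(H \cup E) = G(H) \rtimes G(E)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Put an extreme root last and order the others by induction. The last root subgroup normalizes the subgroup generated by the others, so the products exhaust \(G(\Sigma)\). This is true for every commutator system. By non-degeneracy the products are distinct, even in \(G(\Pi)\) for any special closed \(\Pi \supseteq \Sigma\) of rank at most \(3\). In particular, \(G(\Sigma)\) embeds in \(G(\Pi)\).

If \(\Sigma \subseteq E\) is special closed, then so is \(\Pi = (\Phi \cap H) \cup \Sigma\), and \(G(H)\) is a normal subgroup of \(G(\Pi)\). Thus each root subgroup of \(E\) acts on \(G(H)\) as \eqref{comm} prescribes. Each defining relation of \(G(E)\) belongs to one such \(\Sigma\), so \(G(E)\) acts. The second claim follows.
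\end{proof}

Now let \(\widehat P \to P\) be a morphism of locally non-degenerate systems with a fixed section. Put
\[
I_\alpha = \Ker(\widehat P_\alpha \to P_\alpha), \quad
K(\Omega) = \Ker\bigl(\widehat G(\Omega) \to G(\Omega)\bigr), \quad
K = K(\mathbb R \Phi).
\]
Then \(\widehat G(\Omega) = K(\Omega) \rtimes G(\Omega)\), and \(K(\Omega)\) is the normal closure of the \(I_\alpha\), \(\alpha \in \Omega\). For \(H\) as in lemma \ref{local}, the group \(K(H)\) consists of the ordered products with all \(x_\alpha \in I_\alpha\). So it is presented by the groups \(I_\alpha\), \(\alpha \in H\), and the relations \eqref{comm} between them.

\begin{lemma} \label{generate}
For any cone \(\Omega\) the group \(K(\Omega)\) is generated by the images of \(K(\Omega \cap L)\), where \(L\) runs over all lines.
\end{lemma}
\begin{proof}
These images contain all \(I_\alpha\), \(\alpha \in \Omega\), so we must show that they generate a normal subgroup. Take \(k \in K(\Omega \cap L)\) and \(g = t_\alpha(x)\) with \(\alpha \in \Omega\). If \(\alpha \in L\), then \(\up gk \in K(\Omega \cap L)\). Otherwise \([g, k]\) is a product of elements of the groups \(I_\beta\), \(\beta \in \Omega\). Indeed, if \(L \subseteq \Omega\), then it lies in \(K(L + \mathbb R_{>0} \alpha)\) by lemma \ref{local}. If \(\Omega \cap L\) contains only one root, apply \eqref{comm}.
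\end{proof}

\begin{theorem} \label{glue}
Let \(A\) be a group, and let a homomorphism \(c_L \colon K(L) \to A\) be given for every line \(L\). Suppose that for every plane \(E\) the maps \(c_L\) with \(L \subset E\) are induced by a homomorphism \(K(E) \to A\). Then all \(c_L\) are induced by a homomorphism \(K \to A\).
\end{theorem}
\begin{proof}
Let \(N\) be the colimit of the groups \(K(E)\) over the poset of lines and planes. Call a cone \(\Omega\) \emph{good} if some homomorphism \(j \colon K(\Omega) \to N\) induces the canonical map on every \(K(\Omega \cap L)\). By lemma \ref{generate} such \(j\) is unique, so these maps are compatible with inclusions. Planes are good, and so are subcones of good cones. It suffices to show that the whole space is good.

First, a half-space \(H \cup E = E + \mathbb R_{\geq 0} \delta\) bounded by a plane is good. We have \(K(H \cup E) = K(H) \rtimes K(E)\). Both factors map to \(N\), since every defining relation of \(K(H)\) lies in a plane. By lemma \ref{generate} it remains to compare the conjugates of \(t_\beta(m)\) by \(k \in K(L)\), where \(\beta \in H\), \(m \in I_\beta\), and \(L \subset E\). By lemma \ref{local}, \(\up k{t_\beta(m)}\) is equal to a word in the generators of \(K(H)\) already in \(K(L + \mathbb R_{\geq 0} \beta)\). This equality therefore holds both in \(K(H \cup E)\) and in \(N\).

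Next we let \(g = t_\alpha(x)\), \(x \in P_\alpha\), act on \(N\). For a line or a plane \(E\) consider
\[
K(E) \longrightarrow K(E + \mathbb R_{\geq 0} \alpha)
\xrightarrow{\ k \mapsto \up gk\ } K(E + \mathbb R_{\geq 0} \alpha)
\xrightarrow{\ j\ } N.
\]
These maps are compatible, so they define an endomorphism \(\theta_g\) of \(N\). For every good cone \(\Omega\) containing \(0\) and \(\alpha\) we have
\begin{equation} \label{equiv}
\theta_g(j(k)) = j(\up gk) \quad \text{for } k \in K(\Omega).
\end{equation}
Indeed, we may assume that \(k \in K(\Omega \cap L)\), and then both sides are computed in the cone \((\Omega \cap L) + \mathbb R_{\geq 0} \alpha\).

Any line \(L\) and any two roots \(\alpha\), \(\beta\) lie in the good cone \(L + \mathbb R \alpha + \mathbb R_{\geq 0} \beta\). By \eqref{equiv}, the maps \(\theta_g\) satisfy every defining relation of \(G\) on the image of every \(K(L)\). These images generate \(N\), so \(G\) acts on \(N\). By \eqref{equiv} again, \(\widehat G(E) = K(E) \rtimes G(E)\) maps to \(N \rtimes G\) for every plane \(E\). These maps agree on the root subgroups, so they define a homomorphism \(\widehat G \to N \rtimes G\). Its restriction \(K \to N\) is the required one.
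\end{proof}

\section{Unipotent groups}

Let \((R, \Delta)\) be a \(\mathsf B_\ell\)-ring. Fix an index \(n\), and for \(i \neq \pm n\) write
\[
p_i(y) = t_{in}(y), \quad q_i(y) = s_{in}(y) = p_{-i}(\lambda_i^{-1} y), \quad r(w) = t_n(w).
\]
The Steinberg relations say that such elements with distinct roots commute, except that
\begin{equation} \label{heis}
q_i(y)\, p_i(z) = p_i(z)\, r(\phi(z^* y))\, q_i(y).
\end{equation}
They also say that the generators not involving \(\pm n\) act by conjugation as follows, fixing \(r\) and the \(p_k\) unless these are listed:
\begin{equation} \label{act}
\begin{aligned}
s_{ij}(x) &\colon & p_j(y) &\mapsto p_j(y)\, q_i(xy), & p_i(y) &\mapsto p_i(y)\, q_j(-\bar x y); \\
t_{ij}(x) &\colon & p_j(y) &\mapsto p_j(y)\, p_i(xy), & q_i(y) &\mapsto q_i(y)\, q_j(-x^* y); \\
t_i(u) &\colon & p_i(y) &\mapsto p_i(y)\, r(u \cdot y)\, q_i(\rho(u) y), & r(w) &\mapsto r(w)\, q_i(-\form uw).
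\end{aligned}
\end{equation}
The second line restates the first. These are the familiar formulae for unitary transvections. It will be important that \emph{they do not depend on \(n\)}.

\begin{lemma} \label{unipotent}
The commutator system of any \(\mathsf B_\ell\)-ring or \(\mathsf F_4\)-ring is locally non-degenerate.
\end{lemma}
\begin{proof}
A three-dimensional subspace spanned by roots meets \(\mathsf F_4\) in \(\mathsf B_3\), \(\mathsf C_3\), or \(\mathsf A_2 \times \mathsf A_1\). In the last case the groups are direct products, and each factor lies in a subsystem of one of the first two types. So by (T2) it suffices to treat \(\mathsf B_\ell\).

Let \(V\) be the abstract group generated by the homomorphisms \(p_i\) and \(r\) with the commutation relations above. By \eqref{alt}, the relations \eqref{heis} for \(i\) and \(-i\) are equivalent. Hence \(V\) is the product \(\Delta \times \prod_{i \neq \pm n} R\) twisted by a biadditive central cocycle. We claim that \eqref{act} defines an action of the Steinberg group of type \(\mathsf B_{\ell - 1}\) on \(V\).

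The formulae define endomorphisms. For \(s_{ij}(x)\) the only relation to check is
\[
[p_i(y)\, q_j(-\bar x y),\; p_j(z)\, q_i(xz)] = r(-\phi(y^* x z + z^* \bar x y)) = 1.
\]
For \(t_i(u)\), the image of \(p_i(y)\) is additive in \(y\) by \eqref{heis} and (A5). Its commutator with the image of \(r(w)\) is \(r(\phi(y^* \form uw - \form{u \cdot y}w)) = 1\). The other relations are unaffected.

Relation (S1) holds by (A4) and (A5). In (S5) each map fixes the new factors produced by the other, and these factors commute. We apply both sides of the remaining relations to the generators of \(V\), omitting those on which the two sides visibly agree.
\begin{itemize}
\item \(s_{ij}(x)\, t_{jk}(y) = s_{ik}(xy)\, t_{jk}(y)\, s_{ij}(x)\) for \(k \neq \pm i\). Here \(\ell \geq 4\), so \(R\) is associative. Both sides send \(p_k(z)\) to \(p_k(z)\, p_j(yz)\, q_i(xyz)\). On \(p_i(z)\) they differ by \(q_k(y^* \bar x z - \overline{xy}\, z) = 1\).

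\item \(s_{ij}(x)\, t_{ji}(y) = t_i(\phi(xy))\, t_{ji}(y)\, s_{ij}(x)\). The two images of \(p_i(z)\) are \(p_i(z)\, p_j(yz)\, q_j(-\bar x z)\) multiplied respectively by
\begin{gather*}
r\bigl(-\phi((z^* y^*)(\bar x z))\bigr)\, q_i(x (yz)), \\
r\bigl(\phi(z^* (xy) z)\bigr)\, q_i\bigl((xy) z - [y^*, \bar x, z]\bigr).
\end{gather*}
They are equal by \eqref{alt}.

\item \(t_i(u)\, t_j(v) = s_{ij}(-\form uv)\, t_j(v)\, t_i(u)\). Both sides send \(p_j(z)\) to
\[
p_j(z)\, r(v \cdot z)\, q_j(\rho(v) z)\, q_i(-\form uv z).
\]
On \(p_i(z)\) they differ by \(q_j(\overline{\form uv}\, z - \form vu z) = 1\).

\item \(t_i(u)\, t_{ij}(x) = t_{ij}(x)\, t_j(u \cdot x)\, s_{ij}(\nu x)\, t_i(u)\), where \(\nu = \rho(u)\). Since \((u \cdot x) \cdot z = u \cdot xz\), the two images of \(p_j(z)\), of \(r(w)\), and of \(p_i(z)\) differ only by a factor \(q_j(\ldots)\). Its arguments are respectively
\[
\rho(u \cdot x)\, z - x^* \nu (xz), \quad
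x^* \form uw - \form{u \cdot x}w, \quad
-x^* (\bar \nu + \form uu + \nu) z.
\]
They vanish by (A6) and (A4).
\end{itemize}

We now show by induction on \(\ell \geq 0\) that \(G(\Pi)\) is non-degenerate for every positive system \(\Pi\). This implies the lemma. For a suitable \(n\), the set \(\Pi\) consists of the roots of \(V\) and a positive system \(\Pi'\) of \(\mathsf B_{\ell - 1}\). So \(G(\Pi)\) maps onto \(V \rtimes G(\Pi')\). Let \(\alpha\) be extreme in a special closed set \(\Sigma \subseteq \Pi\). If \(\alpha \in \Pi'\), project to \(G(\Pi')\) and use induction. Otherwise, the subgroup generated by \(\Sigma \setminus \{\alpha\}\) meets \(V\) in the subgroup generated by \(\Sigma \setminus (\Pi' \cup \{\alpha\})\). All its elements have zero \(\alpha\)-coordinate. For \(\alpha = \e_n\) this is because \(\Sigma\) contains no pair \(\e_n \pm \e_i\).
\end{proof}

\section{Dual numbers}

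Let \((R, \Delta)\) be a \(\mathsf B_\ell\)-ring, and let \(D\) be either \(\phi(R)\) or \(\Delta\). Put
\[
\widehat R = R[\eps] / (\eps^2), \qquad
\widehat \Delta = \Delta \times D \times \Delta / \phi(R),
\]
where \(\eps\) is central and \(\eps^* = \eps\). We write \(X = x + y \eps\) and \(U = (u, v, w)\) for their elements, and similarly with primes. Define
\begin{align*}
U + U' &= \bigl(u + u',\ v + v' - \phi(\form w{u'}),\ w + w'\bigr), \\
U \cdot X &= \bigl(u \cdot x,\ v \cdot x + \phi(y^* \rho(u) x),\ w \cdot x + u \cdot y\bigr), \\
\form U{U'} &= \form u{u'} + \bigl(\form v{v'} + \form u{w'} + \form w{u'}\bigr) \eps, \\
\rho(U) &= \rho(u) + \bigl(\rho(v) - \form uw\bigr) \eps, \qquad
\phi(X) = (\phi(x), \phi(y), 0).
\end{align*}
One may think of \(U\) as \(u + v \cdot \sqrt \eps + w \cdot \eps\) with the middle term orthogonal to the other two. This imitates Springer's decomposition \(q_1 \perp \eps q_2\) of quadratic forms over Laurent series.

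\begin{lemma} \label{dual-b}
The pair \((\widehat R, \widehat \Delta)\) is a \(\mathsf B_\ell\)-ring.
\end{lemma}
\begin{proof}
The addition is twisted by a biadditive central cocycle, so \(\widehat \Delta\) is a group. Axioms (A1) and (A2) are clear. In the other axioms the constant terms and the first components agree because \((R, \Delta)\) is a \(\mathsf B_\ell\)-ring. The third components agree because \(\Delta / \phi(R)\) is a right \(R\)-module. So we look only at the middle components and the coefficients of \(\eps\). Put \(\nu = \rho(u)\).

The sides of the last identity of (A3) differ by \(\phi(\form u{w'} + \form{w'}u) = 0\). The coefficient of \(\eps\) in \(\rho(U + U')\) is
\[
\rho(v + v') - \form w{u'} + \form{u'}w - \form{u + u'}{w + w'},
\]
as (A4) requires. The rest of (A3) and (A4), the identity \(U \cdot 1 = U\), and the first identity of (A6) are immediate. After cancelling common terms, the first four identities of (A5) become
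\begin{align*}
\phi\bigl(y^* \form u{u'} x + x^* \form w{u'} x\bigr) &= \phi\bigl(\form{w \cdot x + u \cdot y}{u' \cdot x}\bigr), \\
\phi\bigl(y^* \nu x' + \form{w \cdot x + u \cdot y}{u \cdot x'}\bigr) &= \phi\bigl(x'^* \nu y - x'^* \form uw x\bigr), \\
\phi\bigl(x'^* (y^* \nu x) x' + y'^* \rho(u \cdot x)\, x'\bigr) &= \phi\bigl((x'^* y^* + y'^* x^*)\, \nu\, (x x')\bigr), \\
\phi\bigl(y'^* (x - \bar x) x'\bigr) &= \phi\bigl(y'^* x x' + x'^* x y'\bigr).
\end{align*}
They follow from \eqref{alt}, (A6), and \(\nu + \form uu + \bar \nu = 0\). The coefficient of \(\eps\) in \(\rho(U \cdot X)\) is
\[
x^* (\rho(v) - \form uw)\, x + y^* \nu x - x^* (\bar \nu + \form uu)\, y,
\]
so \(\rho(U \cdot X) = X^* \rho(U) X\). It remains to see that \([X^* \rho(U), X, X'] = 0\). This follows from the identity \([x^* \rho(u), x, z] = 0\), valid for all \(u \in \Delta\), its linearization in \(x\), and the fact that \(x^* \form uw = \form{u \cdot x}w\) is nuclear.
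\end{proof}

For an \(\mathsf F_4\)-ring \((R, S)\) we take the same \(\widehat R\) and let \(\widehat S = S \times \phi(R) \times S / \phi(R)\), with componentwise addition and involution. The remaining operations are
\begin{gather*}
U U' = (u u',\ u v' + v u',\ u w' + w u'), \\
\begin{aligned}
\phi(X) &= (\phi(x), \phi(y), 0), & \phi(U) &= \phi(u) + \phi(w) \eps, \\
\rho(X) &= (\rho(x), \phi(x^* y), \rho(y)), \quad & \rho(U) &= \rho(u) + \bigl(\rho(v) + \phi(u^* w)\bigr) \eps.
\end{aligned}
\end{gather*}
This is a first order version of the power series of \cite[\S 9]{revisited}.

\begin{lemma} \label{dual-f}
The pair \((\widehat R, \widehat S)\) is an \(\mathsf F_4\)-ring.
\end{lemma}
\begin{proof}
Recall that \(\phi(R)\) and \(\phi(S)\) are ideals killed by \(\phi\), so the operations are well defined. Alternativity, centrality, and (A7) hold componentwise. The map \(\rho\) is additive on \(\phi(R)\), and \(\rho \colon R \to S / \phi(R)\) is additive too. Together with the linearizations
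\[
\phi((xz)^* (yz)) = \phi(x^* y)\, \rho(z) = \phi((zx)^* (zy))
\]
of the multiplicativity of \(\rho\), this gives (A8). For (A9) we have
\begin{align*}
U \phi(X) &= \bigl(u \phi(x),\ u \phi(y) + v \phi(x),\ 0\bigr) = \phi(\rho(U) X), \\
X \phi(U) &= x \phi(u) + \bigl(x \phi(w) + y \phi(u)\bigr) \eps = \phi(\rho(X) U).
\end{align*}
Finally,
\begin{align*}
\rho \rho(X) &= x^* x + (\rho \phi + \phi \rho)(x^* y)\, \eps, \\
\rho \rho(U) &= \bigl(u^* u,\ \phi \rho(u^* v),\ \rho \phi(u^* w)\bigr), \\
(\rho \phi + \phi \rho)(X) &= x + x^* + (\rho \phi + \phi \rho)(y)\, \eps, \\
(\rho \phi + \phi \rho)(U) &= \bigl(u + u^*,\ \phi \rho(v),\ \rho \phi(w)\bigr).
\end{align*}
This gives (A10), because \(\phi \rho(v) = v + v^*\) for \(v \in \phi(R)\) and \(\rho \phi(w) = w + w^*\) in \(S / \phi(R)\).
\end{proof}

\section{Existence theorem}

Let \(P\) be the commutator system of a \(\mathsf B_\ell\)-ring or an \(\mathsf F_4\)-ring, and fix a root \(\gamma\). We choose an extension \(\widehat P\) depending on \(\gamma\).
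\begin{itemize}
\item In type \(\mathsf B_\ell\) we use lemma \ref{dual-b}, with \(D = \phi(R)\) if \(\gamma\) is long and \(D = \Delta\) if \(\gamma\) is short.
\item In type \(\mathsf F_4\) we may assume by symmetry that \(\gamma\) is long, and we use lemma \ref{dual-f}. By (T2) we adopt the notation (S1)--(S5) on one subsystem of type \(\mathsf B_3\) containing \(\gamma\).
\end{itemize}
The projection \(\widehat P \to P\) has an obvious section, by which we identify \(P\) with a subsystem of \(\widehat P\). By lemma \ref{unipotent} the results of \S 3 apply. Define a homomorphism \(\pi \colon I_\gamma \to P_\gamma\) by \(\pi(y \eps) = y\) for long \(\gamma\) and by \(\pi(0, v, w) = v\) for short \(\gamma\). The next lemma is the heart of the proof.

\begin{lemma} \label{coefficient}
There is a homomorphism \(c \colon K \to P_\gamma\) that induces \(\pi\) on \(I_\gamma\) and vanishes on \(I_\beta\) for all \(\beta \neq \gamma\).
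\end{lemma}
\begin{proof}
Write \(t_\gamma = t_{ij}\) or \(t_\gamma = t_j\). For an index \(n\) with \(\e_n \perp \gamma\) let \(\delta_n = \e_n - \e_j\) be the root of \(p_j\), in the notation of \S 4. Then \(\gamma + \delta_n\) is the root of \(p_i\) or of \(r\) respectively. Let \(E \ni \gamma\) be a line or a plane. Call \(n\) \emph{admissible} for \(E\) if \(\delta_n \notin E\) and, when \(\gamma\) is short, also \(\e_n \perp E\).

For admissible \(n\) put \(H = E + \mathbb R_{>0} \delta_n\). We claim that \(K(H)\) is the direct product of the groups \(I_\beta\), \(\beta \in H\), and that the homomorphism
\[
\pi_n \colon K(H) \to P_\gamma,
\]
which applies \(\pi\) to the \((\gamma + \delta_n)\)-component, is \(K(E)\)-invariant. If \(\gamma\) is long, then all commutator maps vanish on \(I_\alpha \times I_\beta\). So \(K(H)\) is a direct product, and it is centralized by the \(I_\alpha\), \(\alpha \in E\), and hence by their normal closure \(K(E)\). If \(\gamma\) is short, then the product is direct by \eqref{heis} and \(\eps^2 = 0\). By \eqref{act}, the generators of \(\widehat G(E)\) change the \(r\)-component only by elements \(U \cdot y \eps = (0, 0, u \cdot y)\), and \(\pi\) kills them.

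The map \(k \mapsto p_j(1)^{-1}\, \up k{p_j(1)}\) is a crossed homomorphism \(K(E) \to K(H)\). By the claim,
\[
c_{E, n} \colon K(E) \to P_\gamma, \quad k \mapsto \pi_n\bigl(p_j(1)^{-1}\, \up k{p_j(1)}\bigr)
\]
is a homomorphism. It vanishes on \(K(L)\) for every line \(L \subset E\) other than \(\mathbb R \gamma\), since \(\gamma + \delta_n \notin L + \mathbb R \delta_n\). On \(K(\mathbb R \gamma)\) it is computed by \eqref{heis} and \eqref{act}, so there it depends on neither \(E\) nor \(n\). Denote this common restriction by \(c_{\mathbb R \gamma}\). By \eqref{act} it induces \(\pi\) on \(I_\gamma\) and zero on \(I_{-\gamma}\). Put \(c_L = 0\) for all other lines.

It remains to check the hypothesis of theorem \ref{glue}. For a plane not containing \(\gamma\) take the zero map. For a plane \(E \ni \gamma\) with an admissible index take \(c_{E, n}\). If \(\gamma\) is long, such an index exists because \(\gamma\), \(\delta_n\), \(\delta_{-n}\) are linearly independent. If \(\gamma = \e_j\) and \(E\) is spanned by \(\e_j\) and \(\e_k\), it exists because \(\ell \geq 3\). Any other plane through \(\e_j\) contains just two lines, whose root subgroups commute. Then \(K(E)\) is the direct product of the two groups \(K(L)\), and the hypothesis is clear.
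\end{proof}

To apply \(c\) to elements of \(G\) we compare the obvious section with a rescaled one.

\begin{lemma} \label{section}
There is a section \(\sigma \colon P \to \widehat P\) such that \(\pi(-x + \sigma(x)) = x\) for all \(x \in P_\gamma\).
\end{lemma}
\begin{proof}
Let \(\tau = 1 + \eps\). If \(\gamma\) is long, choose a linear form \(\omega\) that is integral on \(\Phi\) and has \(\omega(\gamma) = 1\). Put \(\sigma(x) = \tau^{\omega(\alpha)} x\) on \(P_\alpha\) for long \(\alpha\), and \(\sigma(u) = u \cdot \tau^{\omega(\alpha)}\) for short \(\alpha\). The element \(\tau\) is central, \(\tau^* = \tau\), and
\begin{gather*}
\rho(U \cdot \tau) = \tau^2 \rho(U), \qquad \phi(X) \cdot \tau = \phi(\tau^2 X), \\
\form{U \cdot \tau}{U'} = \form U{U' \cdot \tau} = \tau \form U{U'}.
\end{gather*}
In type \(\mathsf F_4\) we also have \(U \cdot \tau = \rho(\tau) U\) and \(\phi(U \cdot \tau) = \tau \phi(U)\). Hence \(\sigma\) preserves (S1)--(S5) and the monomials in (T1). On \(P_\gamma\) we get \(-x + \sigma(x) = x \eps\).

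If \(\gamma\) is short, consider the homomorphism \(\kappa(u) = (u, u, 0)\). It behaves like multiplication by \(\sqrt \tau\):
\begin{align*}
\rho(\kappa(u)) &= \tau \rho(u), & \form{\kappa(u)}{\kappa(u')} &= \tau \form u{u'}, \\
\kappa(\phi(x)) &= \phi(\tau x), & \kappa(u \cdot x) &= \kappa(u) \cdot x.
\end{align*}
So the same formulae define a section when all \(\omega(\e_i)\) lie in \(\frac 12 + \mathbb Z\), if we read \(u \cdot \tau^{m + 1/2}\) as \(\kappa(u) \cdot \tau^m\). Take \(\omega(\gamma) = \frac 12\). Then \(-u + \sigma(u) = (0, u, 0)\) on \(P_\gamma\).
\end{proof}

The last ingredient is the Weyl elements. They are the same as in \cite{revisited}.

\begin{lemma} \label{weyl}
In a non-degenerate quotient of the Steinberg group of a \(\mathsf B_\ell\)-ring, the following are Weyl elements:
\[
t_{ij}(a)\, t_{ji}(-a^{-1})\, t_{ij}(a) \text{ for a central unit } a, \quad
t_i(\iota \cdot \lambda)\, t_{-i}(\iota \cdot (-1))\, t_i(\iota) \text{ for } i > 0.
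\]
\end{lemma}
\begin{proof}
Let \(h\) be one of these elements, and let \(\e_n\) be orthogonal to its root. We first show that \(h\) permutes the root subgroups of \(V\) correctly. In the first case \eqref{act} shows that \(h\) acts by
\[
p_i(y) \mapsto p_j(-a^{-1} y), \quad p_j(y) \mapsto p_i(ay), \quad
q_i(y) \mapsto q_j(-a^* y), \quad q_j(a^* y) \mapsto q_i(y)
\]
and fixes the other generators.

In the second case let \(v = \iota \cdot (-1) = \phi(1) - \iota\). Then \(\rho(v) = 1\) and \(\rho(-v) = \rho(-\iota \cdot \lambda) = \lambda\). By \eqref{heis} and \eqref{act},
\begin{align*}
\up{t_i(\iota)}{p_i(y)} &= p_i(y)\, r(\iota \cdot y)\, q_i(y) = \up{t_{-i}(-v)}{q_i(y)}, \\
\up{t_{-i}(v)}{q_i(\lambda y)} &= p_i(y)\, r(-\iota \cdot \lambda y)\, q_i(\lambda y) = \up{t_i(-\iota \cdot \lambda)}{p_i(y)}.
\end{align*}
So \(\up h{p_i(y)} = q_i(y)\) and \(\up h{q_i(\lambda y)} = p_i(y)\), while the \(p_k\) with \(k \neq \pm i\) are fixed. Put \(z = \form \iota w\) and note that \(\form \iota \iota = -1 - \lambda\). Modulo \(r(\phi(R))\), the three factors of \(h\) act successively by
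\[
r(w) \mapsto r(w)\, q_i(-z) \mapsto r(w + \iota \cdot z)\, q_i(-z) \mapsto r(w + \iota \cdot z).
\]
Thus \(h\) maps \(r(\Delta)\) into itself. It does so onto, since it is an automorphism of \(V\) permuting the other factors.

The same holds for \(-n\), so only the roots orthogonal to \(\e_n\) remain. Their root subgroups are determined by those already treated. Namely, \(G_{\e_k + \e_l} = [G_{\e_k + \e_n}, G_{\e_l - \e_n}]\) by (S2). By (S4),
\[
G_{\e_k} G_{\e_k \pm \e_n} = [G_{\e_k \mp \e_n}, G_{\pm \e_n}]\, G_{\e_k \pm \e_n},
\]
and by non-degeneracy these two subgroups intersect in \(G_{\e_k}\).
\end{proof}

\begin{theorem} \label{exist}
Let \(\Phi\) be \(\mathsf B_\ell\) with \(\ell \geq 3\) or \(\mathsf F_4\), and let \(G\) be the Steinberg group of a \(\Phi\)-ring. Then all maps \(t_\alpha \colon P_\alpha \to G\) are injective, their images form a \(\Phi\)-grading of \(G\), and \(G_\Pi \cap G_{-\Pi} = 1\) for every positive system \(\Pi\).
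\end{theorem}
\begin{proof}
Fix a root \(\gamma\), and take \(c\) and \(\sigma\) from lemmas \ref{coefficient} and \ref{section}. For \(g \in G\) put
\[
d(g) = g^{-1} \sigma(g) \in K, \qquad f_\gamma(g) = c(d(g)) \in P_\gamma.
\]
If \(\Sigma\) is special closed and \(g \in G_\Sigma\), then \(d(g)\) lies in the subgroup generated by the \(I_\beta\), \(\beta \in \Sigma\), by lemma \ref{generate}. Hence
\begin{equation} \label{zero}
f_\gamma(G_\Sigma) = 0 \quad \text{if } \gamma \notin \Sigma.
\end{equation}
Now let \(\gamma\) be extreme in \(\Sigma\), \(g \in G_{\Sigma \setminus \{\gamma\}}\), and \(t = t_\gamma(x)\). Then \(d(gt) = t^{-1} d(g)\, t\, d(t)\), and \(t\) normalizes the subgroup generated by the \(I_\beta\), \(\beta \in \Sigma \setminus \{\gamma\}\). Therefore
\begin{equation} \label{read}
f_\gamma(g\, t_\gamma(x)) = \pi(-x + \sigma(x)) = x.
\end{equation}

By \eqref{zero} and \eqref{read}, \(G\) is non-degenerate. In particular, all \(t_\gamma\) are injective. Moreover, if \(\Sigma \subseteq \Pi\) and an element \(g\, t_\gamma(x)\) of \(G_\Sigma\) lies in \(G_{-\Pi}\), then \(x = 0\). Removing extreme roots one at a time, we get \(G_\Pi \cap G_{-\Pi} = 1\).

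In type \(\mathsf B_\ell\) Weyl elements exist by lemma \ref{weyl}. In type \(\mathsf F_4\) it suffices by symmetry to find one for a long root \(\alpha\). Fix a root \(\beta\) at angle \(\pi/3\) to \(\alpha\), and let \(b \in R\) be a central unit. In any subsystem of type \(\mathsf B_3\) containing \(\alpha\) and \(\beta\), we may write by (T2)
\[
t_\alpha(1) = t_{ij}(a), \quad t_{-\alpha}(b) = t_{ji}(a'), \quad G_\beta = t_{ik}(R)
\]
with central units \(a\) and \(a'\). The condition \(a a' = -1\) means that
\[
[t_\alpha(1), [t_{-\alpha}(b), g]] = g^{-1} \quad \text{for all } g \in G_\beta,
\]
so it does not depend on the subsystem. Choose \(b\) satisfying it. By lemma \ref{weyl}, the element \(t_\alpha(1)\, t_{-\alpha}(b)\, t_\alpha(1)\) permutes the root subgroups of all these subsystems correctly. Any other root spans \(\mathsf A_2 \times \mathsf A_1\) together with \(\alpha\) and \(\beta\). It is then orthogonal to \(\alpha\), and its root subgroup commutes with \(G_{\pm \alpha}\). So we have found a Weyl element.
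\end{proof}

\end{document}
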